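\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAone}{Theorem A1}
\newtheorem*{thmAtwo}{Theorem A2}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb C}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\e{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\im{\operatorname{Im}}

\title{Nearly quartic bounds in the restricted\\ infinitesimal Hilbert 16th
problem\protect\footnote{AMS Classification 34C08 (34M10, 30C15, 82B23)}}
\author{Claude}
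\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Zeros of Abelian integrals}

Fix integers $n\ge2$ and $m\ge1$. Let $H$ be a real polynomial in two
variables of degree at most $n+1$, and let $\omega$ be a real one-form with
polynomial coefficients of degree at most $m$. A continuous family of ovals
$\gamma_t\subset\{H=t\}$, $t\in(a,b)$, defines the Abelian integral
\begin{equation}\label{ab}
I(t)=\int_{\gamma_t}\omega .
\end{equation}
Its zeros mark the ovals from which limit cycles of $dH+\e\omega=0$ may be
born. The infinitesimal Hilbert 16th problem asks how many zeros there can be.
In the \emph{restricted} version, treated by Glutsyuk and Ilyashenko \cite{GI},
$H$ is generic and the answer may depend on how close $H$ is to degenerating.

There are two benchmarks for such estimates. The first is the dimension of the
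space of integrals, which has order $nm$ for $m\ge n$. A space is called
\emph{Chebyshev} if its nonzero elements have fewer zeros than its dimension,
and no space does better. The second is Marde\v si\'c's bound $O(n^4)$ for the
multiplicity of \emph{one} zero when $m=n$ \cite{Mar}. The published bounds for
the number of zeros exceed these by a power of $n$, even in a single disk
distant from the critical values. We show that in such a disk the excess is at
most $\log n$, and deduce a bound along a whole family of ovals.

We treat two cases at once.

\begin{definition}
In the \emph{general case} $H$ is any polynomial of degree at most $n+1$. It is
\emph{generic} if it is ultra-Morse in the sense of \cite{GI}: it has $n^2$
distinct complex critical values, and its part of degree $n+1$ is squarefree.
We put
$$\mu=n^2,\qquad k=\tfrac{m+1}{n+1},\qquad B=(n^4+nm)\log n .$$
In the \emph{Newtonian case} $H=y^2+P(x)$ with $\deg P\le n+1$. It is
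\emph{generic} if $P$ has $n$ distinct critical values. We put
$$\mu=n,\qquad k=\tfrac{m+1}{2},\qquad B=(n^2+nm)\log n .$$
\end{definition}

Zeros are counted with multiplicities. The letter $C$ denotes absolute
constants, not always the same. We write $D(t,\rho)$ for the closed disk with
center $t$ and radius $\rho$, and $D_\rho=D(0,\rho)$.

\subsection{Main results}

Let $H$ be real and generic. After a real affine change of $t$, the smallest
disk containing the critical values is $D_2$. As in \cite{GI}, let $c''(H)$ be
the minimum of $1$ and of $\mu$ times the least distance between two critical
values. We take the family of ovals to be maximal, so each of $a,b$ is a
critical value or is infinite.

\begin{thmA}
Let $H$ be real and generic, with $q$ nonreal critical values, and let
$I\not\equiv0$. If $(a,b)$ is bounded, then $I$ has at most
$$C(q+1)\,B\,\log\frac{n}{c''(H)}$$
zeros on $(a,b)$. If $(a,b)$ is unbounded, the term $CnB$ is to be added.
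\end{thmA}

For $m=n$, real critical values and a bounded family, the bound is
$Cn^4\log n\,\log(n/c'')$ in the general case, and $Cn^2\log n\,\log(n/c'')$ in
the Newtonian case.

The complex counterpart of Theorem A needs no genericity. Here $H$ and $\omega$
may be complex. By an Abelian integral we mean any analytic continuation of a
germ \eqref{ab}, where $\gamma_t$ is a continuous family of cycles on the
complex level curves that avoid the critical points.

\begin{thmB}
For every $H$ there is a set $\Sigma\subset\C$ of at most $\mu$ points, equal to
the set of critical values if $H$ is generic, with the following property.
Suppose that an Abelian integral $I\not\equiv0$ is holomorphic in an open disk,
and that all but $q$ of the points of $\Sigma$ in this disk lie on one
diameter. Then $I$ has at most $C\sqrt{q+1}\,B$ zeros in the concentric disk of
half the radius.
\end{thmB}

Thus for $m=n$ the number of zeros is $O(n^4\log n)$ if the disk avoids
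$\Sigma$, and $O(n^5\log n)$ for any disk in which $I$ is holomorphic.

\begin{proposition}\label{sharp}
Let $H$ be real and generic. Let $m\ge4n$ in the general case, and $m\ge n$ in
the Newtonian case. Then the integrals over any one family of ovals form a space
of dimension at least $nm/4$.
\end{proposition}

Hence some integral has at least $nm/4-1$ zeros in any given subinterval. Now
$B\le2nm\log n$ if $m\ge n^3$ in the general case, and if $m\ge n$ in the
Newtonian case. In these ranges Theorem B with $q=0$ is sharp up to the factor
$\log n$, for every real generic $H$ with an oval. In this sense Abelian
integrals are locally Chebyshev up to a logarithm. In the same ranges Theorem
A, for $q=0$ and bounded families, is sharp up to its two logarithms.

\subsection{What remains open}

We do not determine the order of growth in the full infinitesimal Hilbert
problem. The factor $q+1$ in Theorem A may be as large as $n^2$, and the bound
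depends on $c''$. Nor do we claim that the exponent $4$ in Theorem B is optimal
in the general case with $m=n$.

This exponent cannot, however, be lowered by using only the shape of the
Picard--Fuchs system, which is $(t-T)\dot x=Ax$ with constant matrices of size
$O(n^2)$ \cite{NY2}. Indeed, take distinct points $a_i,b_j$ and the system
$$(t-a_i)\dot x_i=\tfrac12x_i,\qquad
(t-b_j)\dot y_j=\sum_ic_{ij}x_i,\qquad 1\le i,j\le s .$$
The sum $\sum y_j$ may be any primitive of $\sum c_{ij}\sqrt{t-a_i}/(t-b_j)$. So
it may have $s^2$ prescribed zeros, with all $c_{ij}$ as small as we like.

\subsection{Historical remarks}

Varchenko \cite{Var} and Khovanskii \cite{Kh} proved that the number of zeros is
bounded in terms of the degrees. Glutsyuk and Ilyashenko \cite{GI} solved the
restricted problem for $m=n$ with the bound $(1-\log c')\exp(5000n^4/c'')$,
where $c'$ measures the separation of the linear factors of the top form. For
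Newtonian Hamiltonians with real critical values, Novikov and Yakovenko
\cite{NY1} announced an effective bound, uniform in $P$ but far from
polynomial. The first explicit bound uniform in all Hamiltonians, doubly
exponential, is due to Binyamini, Novikov and Yakovenko \cite{BNY}. Binyamini
and Dor \cite{BD} gave one that is linear in $m$.

Recently Dong, Liu and Sun \cite{DLS} proved the uniform bound $O(n^{12}+n^9m)$
for the total number of zeros over all ovals. Their estimate for a single disk
has order $n^6+n^3m$. Theorem B lowers this by a factor $n^2/\log n$; our
theorems do not replace their uniform global bound. From \cite{DLS} we take the
idea of measuring all Wronskians of a given order together in the Hodge norm,
and of bounding the Laplacian of the logarithm of this norm. Lemma \ref{global}
is a version of it. Near the endpoints we use Petrov's method \cite{Pet}, as is
done in \cite{GI}.

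\subsection{Bernstein index and Wronskians}

For $f\not\equiv0$ holomorphic near $D_R$, $R>1$, the \emph{Bernstein index} is
$$\cB_R(f)=\log\frac{\max_{D_R}|f|}{\max_{D_1}|f|}.$$
By Jensen's inequality, the number of zeros of $f$ in $D_1$ is at most
$\cB_R(f)$ times a constant depending on $R$. We also use Landau's lemma
\cite[\S3.9]{Tit}. It says that if $|f|\le e^\beta|f(z_0)|$ in $D(z_0,\rho)$,
with $\beta\ge1$, then $f$ has at most $\beta/\log2$ zeros $t$ in
$D(z_0,\rho/2)$, and
\begin{equation}\label{landau}
\Bigl|\frac{f'(z)}{f(z)}-\sum_t\frac1{z-t}\Bigr|\le\frac{C\beta}{\rho}
\qquad\text{in }D(z_0,\rho/4).
\end{equation}

The new tool of this paper is the following theorem.

\begin{thmC}
Let $f_1,\dots,f_r$ be linearly independent functions holomorphic near
$D_{200}$, and let $W_j=W(f_1,\dots,f_j)$ be their successive Wronskians.
Suppose that $\cB_{200}(W_j)\le\beta$ for all $j$, where $\beta\ge r$. Then every
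nonzero linear combination $f$ of the $f_j$ satisfies
$$\cB_2(f)\le C\beta\log2r .$$
\end{thmC}

The classical way to pass from Wronskians to $f$ is to divide and differentiate
$r$ times \cite{VP}. It gives the \emph{sum} of the contributions of the $W_j$.
Theorem C gives their \emph{maximum}, up to a logarithm.

The proof uses the Gaudin model. The zeros of the $W_j$ in a disk solve the
Bethe equations. As a consequence, the Cauchy kernel of the span of the $f_j$
is an eigenvalue of an average of rank one transformations. We realize the
eigenvector as a polynomial on a space of triangular matrix functions, and
evaluate the eigenvalue equation where this polynomial, with a Gaussian weight,
is largest.

The eigenvalue formula that we start from is due to Feigin, Frenkel and
Reshetikhin \cite{FFR} and to Mukhin, Tarasov and Varchenko \cite{MTV1}; we
quote it from \cite{MM}. For spaces of polynomials and quasi-exponentials, the
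Gaudin model has given theorems on reality and positivity \cite{MTV2,KP,KMT}.
In \cite{KP,KMT} the Pl\"ucker coordinates of such spaces are identified with
eigenvalues. Our averaging operator resembles the Hecke operators of \cite{EFK}.

\subsection{Main Lemma}

\begin{mainlemma}
For every $H$ there is a set $\Sigma$ of at most $\mu$ points, equal to the set
of critical values if $H$ is generic, such that the Abelian integrals continue
analytically along all paths in $\C\setminus\Sigma$. If
$D(t,400\rho)\cap\Sigma=\emptyset$, then every branch $I$ satisfies
\begin{equation}\label{main}
\max_{D(t,2\rho)}|I|\le e^{CB}\max_{D(t,\rho)}|I| .
\end{equation}
\end{mainlemma}

\subsection{Theorems A1, A2 and proof of Theorem A}

In the setting of Theorem A put $\nu=c''(H)/4\mu$. The critical values are at
least $4\nu$ apart, so the nonreal ones are at least $2\nu$ away from the real
axis. Let $S$ consist of the nonreal critical values and the finite endpoints
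of $(a,b)$. Put
$$\sigma=[a+\nu,b-\nu]\cap[-5,5],\qquad\delta(x)=\min(1,\dist(x,S)).$$

\begin{thmAone}
The integral $I$ has at most $CB\bigl(1+\int_\sigma dx/\delta(x)\bigr)$ zeros on
$\sigma$.
\end{thmAone}

\begin{proof}
Let $x\in\sigma$. The integral is holomorphic in the disk $|t-x|<\delta(x)$,
because it is analytic on the real diameter and the two open half-disks contain
no critical values. By Theorem B with $q=0$, it has at most $CB$ zeros on
$[x,x+\delta(x)/2]$. Cover $\sigma$ by consecutive segments of this kind. Since
$\delta$ is $1$-Lipschitz, each of them but the last contributes at least $1/3$
to $\int_\sigma dx/\delta$.
\end{proof}

\begin{thmAtwo}
A bounded component of $(a,b)\setminus\sigma$ contains at most $CB$ zeros of
$I$. An unbounded component contains at most $CnB$.
\end{thmAtwo}

\begin{proof}[Proof of Theorem A]
The set $S$ has at most $q+2$ points, all at distance at least $\nu$ from
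$\sigma$. Hence $\int_\sigma dx/\delta\le C(q+1)\log(1/\nu)$. Now apply Theorems
A1 and A2.
\end{proof}

Theorem C is proved in Section 2, the Main Lemma and Theorem B in Section 3, and
Theorem A2 and Proposition \ref{sharp} in Section 4.

\section{An upper bound for the Bernstein index through Wronskians}

\subsection{Reduction to the Kernel Lemma}

Approximate the $f_j$ near $D_{200}$ by generic polynomials of a large degree
$N$. The hypothesis of Theorem C survives with $2\beta$ in place of $\beta$, and
the conclusion passes to the limit. So we may assume that the $f_j$ are such
polynomials. Then $\deg W_j=j(N+1-j)\ge N$, and the product $W_1\cdots W_r$ has
simple roots. To see the latter, fix $z$. The values $W_j(z)$ and $W_j'(z)$ are
distinct minors of the matrix $(f_i^{(l)}(z))_{l\le r}$, whose entries are
independent. Minors are irreducible, so a double root at $z$ is a condition of
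codimension two.

Call a root of $W_j$ \emph{inner} if its modulus is less than $40$, and
\emph{outer} otherwise. Apply Landau's lemma with $\rho=199$, at a point of
$D_1$ where $|W_j|$ is largest. It shows that $W_j$ has at most
$d=\lceil3\beta\rceil$ inner roots, and that
\begin{equation}\label{outer}
\Bigl|\sum_{\zeta\text{ outer root of }W_j}\frac1{u-\zeta}\Bigr|\le C\beta
\qquad\text{for }|u|\le30 .
\end{equation}
We take $N>d$, so that every $W_j$ has an outer root.

For $W_j(w)\ne0$, the \emph{Cauchy kernel} $K_j(\cdot,w)$ is the linear
combination of $f_1,\dots,f_j$ such that
$K_j(z,w)=(z-w)^{j-1}/(j-1)!+O((z-w)^j)$.

\begin{lemma}[Kernel Lemma]\label{kernel}
Let $|z|\le2$ and $|w|\le1$, where $w$ is not a root of $W_1\cdots W_r$. Then
$$|K_j(z,w)|\le(2r)^{C\beta}\prod_{p\text{ inner root of }W_j}
\Bigl(1+\frac3{|w-p|}\Bigr).$$
\end{lemma}

\begin{proof}[Proof of Theorem C]
The mean of $1/|w-t|$ over $w\in D_{1/2}$ is at most $4$. So we can fix
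$w\in D_{1/2}$ with $\sum_t1/|w-t|\le4rd$, the sum being over the inner roots of
all $W_j$. By the inequality of the means, the product in the Kernel Lemma is
at most $(1+12r)^d$. Thus $|K_j(z,w)|\le(2r)^{C\beta}$ for $z\in D_2$.

Put $W_0=1$, $L_0=1$ and
$$b_j=W_j'/W_j-W_{j-1}'/W_{j-1},\qquad
L_j=(\partial-b_j)\cdots(\partial-b_1).$$
By Frobenius' factorization, $L_j$ annihilates $f_1,\dots,f_j$. Hence the
functionals $f\mapsto(L_{j-1}f)(w)$ form the basis dual to the $K_j(\cdot,w)$,
and
$$f(z)=\sum_{j=1}^rK_j(z,w)\,(L_{j-1}f)(w).$$
In the disk $D(w,1/8rd)\subset D_1$ we have $|b_j|\le Cr\beta$, by \eqref{outer}
and the choice of $w$. Apply the factors of $L_{j-1}$ one at a time, and use
Cauchy's estimate, shrinking the radius by $1/8r^2d$ at each step. This gives
$|(L_{j-1}f)(w)|\le(Cr^2\beta)^r\max_{D_1}|f|$. Finally
$r\log\beta\le r\log r+\beta$ and $r\le\beta$.
\end{proof}

The rest of the section proves the Kernel Lemma. It suffices to treat $j=r$,
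since the tuple $f_1,\dots,f_j$ satisfies the same assumptions. For $r=1$ the
lemma follows by integrating \eqref{outer}, so let $r\ge2$.

\subsection{Bethe vectors}

Let $E_{ij}$ be the standard basis of $\mathfrak{gl}_r$, and put
$\mathsf f_i=E_{i+1,i}$. Weights are vectors in $\C^r$, and the simple roots are
$\alpha_i=e_i-e_{i+1}$. Let $M_\lambda$ be the Verma module with highest weight
$\lambda$ and highest vector $v_\lambda$.

Take two disjoint finite subsets of $\C$. The points $\zeta$ of the first are
called \emph{sites} and carry weights $\lambda_\zeta$. The points $t$ of the
second are called \emph{Bethe roots} and carry colors
$c(t)\in\{1,\dots,r-1\}$. Put
$$\cE(u)=(\cE_1(u),\dots,\cE_r(u))=\sum_\zeta\frac{\lambda_\zeta}{u-\zeta}
-\sum_t\frac{\alpha_{c(t)}}{u-t}.$$
The \emph{Bethe equations} say that at every Bethe root of color $i$ the Laurent
series of $\cE_i-\cE_{i+1}$ has zero constant term. The \emph{Bethe vector} is
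\begin{equation}\label{bv}
\phi=\sum\ \bigotimes_\zeta
\frac{\mathsf f_{c(t_1)}\cdots\mathsf f_{c(t_l)}v_{\lambda_\zeta}}
{(t_1-t_2)\cdots(t_{l-1}-t_l)(t_l-\zeta)}\ \in\ \bigotimes_\zeta M_{\lambda_\zeta}.
\end{equation}
The sum runs over all ways to split the Bethe roots into ordered lists
$(t_1,\dots,t_l)$, one list for each site. An empty list contributes
$v_{\lambda_\zeta}$.

For $Z\in\mathfrak{gl}_r$ let $Z^{(\zeta)}$ denote its action on the factor at
$\zeta$, and put $Z(u)=\sum_\zeta Z^{(\zeta)}/(u-\zeta)$. Let $E(u)$ be the
matrix with entries $E_{ij}(u)$. Let $E(u)_s$ be this matrix acting on the $s$th
factor of $(\C^r)^{\otimes l}$, and let $S_l$ be the orthogonal projection of
$(\C^r)^{\otimes l}$ onto the symmetric tensors.

\begin{theorem}[{\cite[Corollary 3.4]{MM}}]\label{bethe}
If the Bethe equations hold, then for every $l$
$$\operatorname{tr}S_l\,(\partial_u+E(u)_1)\cdots(\partial_u+E(u)_l)\,\phi
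=\sum_{i_1\le\dots\le i_l}(\partial_u+\cE_{i_1})\cdots(\partial_u+\cE_{i_l})\,\phi,$$
where the trace is taken over $(\C^r)^{\otimes l}$.
\end{theorem}

\subsection{The Cauchy kernel as an eigenvalue}

Put $y_i=W_{r-i}$ and $F_i=y_{i-1}/y_i$. We choose the following data:
\begin{itemize}
\item every root of $y_0$ is a site of weight $e_1$;
\item for $1\le i<r$, every outer root of $y_i$ is a site of weight $-\alpha_i$;
\item for $1\le i<r$, every inner root of $y_i$ is a Bethe root of color $i$.
\end{itemize}
The purpose of this choice is that there are at most $d$ Bethe roots of each
color, however large $N$ is.

We have $\cE_i=F_i'/F_i$. By Jacobi's identity, with $j=r-i$,
$$\frac{F_i}{F_{i+1}}=\frac{W_{j-1}W_{j+1}}{W_j^2}
=\Bigl(\frac{W(f_1,\dots,f_{j-1},f_{j+1})}{W_j}\Bigr)'.$$
So at a root of $y_i$ this function has a double pole with zero residue. Its
logarithmic derivative therefore has zero constant term there, and the Bethe
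equations hold.

Let $d\Pi$ be the unitarily invariant probability measure on the orthogonal
projections $\Pi=vv^*$ of rank one in $\C^r$.

\begin{lemma}
As formal power series in $z-w$,
\begin{equation}\label{hecke}
K_r(z,w)\,\phi=\frac{(z-w)^{r-1}}{(r-1)!}\int\prod_\zeta
\Bigl(\frac{z-\zeta}{w-\zeta}\Bigr)^{\Pi^{(\zeta)}}\phi\ d\Pi .
\end{equation}
\end{lemma}

\begin{proof}
By Schur's lemma, $S_l=\binom{r+l-1}{l}\int\Pi^{\otimes l}d\Pi$. The measure
$d\Pi$ is invariant under transposition. So the left side in Theorem
\ref{bethe} equals $\binom{r+l-1}{l}\int(\partial_u+\Pi(u))^l\phi\,d\Pi$. Regard
$\phi$ as a constant function of $u$, set $u=w$, multiply by
$(z-w)^{r+l-1}/(r+l-1)!$, and sum over $l$. The operators $\Pi^{(\zeta)}$
commute, so by Taylor's formula we get the right side of \eqref{hecke}.

Do the same with the right side in Theorem \ref{bethe}. The operator
$\partial+\cE_i=F_i^{-1}\partial F_i$ generates translations conjugated by $F_i$.
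By Dirichlet's integral, the sum is therefore $\phi$ times
$$\int_w^zds_{r-1}\int_w^{s_{r-1}}ds_{r-2}\cdots\int_w^{s_2}ds_1\
\prod_{i=1}^r\frac{F_i(s_i)}{F_i(s_{i-1})},\qquad s_0=w,\quad s_r=z .$$
As a function of $z$, this is annihilated by
$(\partial-\cE_1)\cdots(\partial-\cE_r)=L_r$. Its expansion at $w$ begins with
$(z-w)^{r-1}/(r-1)!$. So it equals $K_r(z,w)$.
\end{proof}

\subsection{The Bethe vector as a polynomial}

A matrix $g$ with nonzero leading principal minors has a Gauss decomposition
$g=n_-hn_+$, where $h$ is diagonal and $n_-$, $n_+$ are lower and upper
unipotent. For $\lambda\in\mathbb Z^r$ define a functional on $M_\lambda$ by
$$\xi_\lambda(g)\,x=h^\lambda\langle v_\lambda^*,n_+x\rangle,\qquad
h^\lambda=\prod_ih_i^{\lambda_i}.$$
Here $v_\lambda^*$ takes the coefficient of $v_\lambda$, and $n_+$ acts because
the raising operators are locally nilpotent. For $Z\in\mathfrak{gl}_r$ we have
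\begin{equation}\label{der}
\frac d{d\tau}\,\xi_\lambda(ge^{\tau Z})\,x=\xi_\lambda(ge^{\tau Z})\,Zx .
\end{equation}
It is enough to check this at $\tau=0$. Split $n_+Zn_+^{-1}=Z_-+Z_0+Z_+$ into
its lower, diagonal and upper parts. To first order, the last two Gauss factors
of $ge^{\tau Z}$ are $he^{\tau Z_0}$ and $e^{\tau Z_+}n_+$. Since $v_\lambda^*$
vanishes on the image of $Z_-$, this gives \eqref{der}.

From now on $p$ runs over the inner sites, which are the inner roots of $W_r$,
and $\zeta$ runs over the outer sites. At each $p$ we pass from $M_{e_1}$ to its
quotient $\C^r$. Let $\cX$ be the space of strictly upper triangular $r\times r$
matrices $X(u)$ whose entries are bounded and holomorphic for $|u|>20$. Define
$$\Psi(X)=\Bigl(\mathrm{id}\otimes\bigotimes_\zeta
\xi_{\lambda_\zeta}\bigl(1+X(\zeta)\bigr)\Bigr)\phi\ \in\ \bigotimes_p\C^r,
\qquad X\in\cX .$$
This is a polynomial in the entries of the matrices $X(\zeta)$. We give its
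target the standard Hermitian norm.

\begin{lemma}\label{psi}
{\rm(a)} $\Psi$ is not identically zero.

{\rm(b)} Let $1\le l<r$ and $0<s<1$. Let $X_s$ be obtained from $X$ by
multiplying the entries $X_{ij}$ with $i\le l<j$ by $s$. Then
$\|\Psi(X_s)\|\ge s^d\|\Psi(X)\|$.
\end{lemma}

\begin{proof}
(a) Let $d_i\le d$ be the number of Bethe roots of color $i$, and choose an
outer root $\zeta_i$ of $y_i$. By interpolation, take $X\in\cX$ with
$X(\zeta_i)=E_{i,i+1}$ and with $X(\zeta)=0$ at the other outer sites. Consider
the coefficient of $e_1\otimes\dots\otimes e_1$ in $\Psi(X)$. A term of
\eqref{bv} contributes to it only if, for each $i$, all roots of color $i$ are
given to $\zeta_i$. The sum over their orderings of the scalar factors in
\eqref{bv} is $\prod_{c(t)=i}(t-\zeta_i)^{-1}$, by partial fractions and
induction. Also
$$\bigl\langle v_{-\alpha_i}^*,\exp(E_{i,i+1})\,\mathsf f_i^{\,d_i}v_{-\alpha_i}\bigr\rangle
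=(-2)(-3)\cdots(-1-d_i).$$
So the coefficient is a product of nonzero numbers.

(b) The matrix $1+X_s$ is conjugate to $1+X$ by
$\operatorname{diag}(s,\dots,s,1,\dots,1)$, with $l$ entries $s$. On a vector of
weight $\lambda-\sum\kappa_i\alpha_i$, this conjugation multiplies $\xi_\lambda$
by $s^{\kappa_l}$. The weight of $\phi$ lies below the highest one by
$\sum d_i\alpha_i$. So each coordinate of $\Psi$ in the standard basis is
multiplied by some $s^\kappa$ with $0\le\kappa\le d_l$.
\end{proof}

\subsection{The extremal point}

For a matrix or vector $A(u)$ with entries bounded in $|u|>20$, let $[A]$ be the
matrix of the suprema of their moduli. Then $[AA']\le[A][A']$ entrywise. Put
$$Q(X)=\sum_{i<j}[X]_{ij}^2,\qquad\Lambda=4d(1+\log2r).$$

\begin{lemma}\label{extremal}
The function $\|\Psi(X)\|e^{-\Lambda Q(X)}$ attains a positive maximum on $\cX$.
At a point of maximum, the operator norm of $[X]$ is at most $1/2$.
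\end{lemma}

\begin{proof}
The supremum is positive by Lemma \ref{psi}(a), and the function tends to zero
as $Q\to\infty$. By Montel's theorem, a maximizing sequence has a locally
uniformly convergent subsequence. For this convergence $\Psi$ is continuous and
$Q$ is lower semicontinuous. So the maximum is attained, at some $X$.

Write $x=[X]$ and $Q_l=\sum_{i\le l<j}x_{ij}^2$. Comparing $X$ with $X_s$, we get
$s^de^{\Lambda(1-s^2)Q_l}\le1$ from Lemma \ref{psi}(b). Letting $s\to1$ gives
$Q_l\le d/2\Lambda$ for every $l$.

Let $v$ be a real unit vector. Put $\eta_l=v_{l+1}^2+1/r$ and
$\eta_{ij}=\sum_{i\le l<j}\eta_l$, so that $1/r\le\eta_{ij}\le2$ for $i<j$. Then
$$\sum_{i<j}x_{ij}^2\eta_{ij}=\sum_l\eta_lQ_l\le\frac d\Lambda,\qquad
\sum_{j>i}\frac{v_j^2}{\eta_{ij}}\le\sum_{j>i}\frac{\eta_{j-1}}{\eta_{ij}}
\le1+\int_{1/r}^2\frac{d\eta}\eta=1+\log2r .$$
By the Cauchy--Schwarz inequality in each row,
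$\|xv\|^2\le d(1+\log2r)/\Lambda=1/4$.
\end{proof}

\subsection{Proof of the Kernel Lemma}

Let $X$ be a point of maximum from Lemma \ref{extremal}. For $\Pi=vv^*$ put
$$\e(u)=\frac{z-w}{w-u},\qquad
g(u)=1+\e(u)\Pi=\Bigl(\frac{z-u}{w-u}\Bigr)^{\Pi}.$$
We have $|\e(u)|<1/6$ for $|u|>20$.

\medskip
\emph{Step 1: Gauss decomposition.} Put $\mathbf a=(1+X)v$ and
$\mathbf b^T=v^*(1+X)^{-1}$. Then
$$(1+X)g=(1+\e\,\mathbf a\mathbf b^T)(1+X),\qquad
\|[\mathbf a]\|\le3/2,\quad\|[\mathbf b]\|\le2 .$$
The leading principal minors of $1+\e\,\mathbf a\mathbf b^T$ are
$\Delta_i=1+\e\sum_{l\le i}\mathbf a_l\mathbf b_l$, and $|\Delta_i-1|\le1/2$.
Elimination gives $1+\e\,\mathbf a\mathbf b^T=n_-h(1+Y)$, where
$$h_i=\Delta_i/\Delta_{i-1},\qquad
Y_{ij}=\e\,\mathbf a_i\mathbf b_j/\Delta_i\quad(i<j).$$
Hence $(1+X)g=n_-h(1+X^\Pi)$, with $X^\Pi=X+Y(1+X)\in\cX$.

Apply to \eqref{hecke} the linear map that defines $\Psi(X)$. By \eqref{der},
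\begin{equation}\label{eigen}
K_r(z,w)\Psi(X)=\frac{(z-w)^{r-1}}{(r-1)!}
\int\chi\,\Bigl(\bigotimes_pg(p)\Bigr)\Psi(X^\Pi)\,d\Pi,\qquad
\chi=\prod_\zeta h(\zeta)^{\lambda_\zeta}.
\end{equation}
At first this is an identity of Taylor series at $z=w$. Both sides are
holomorphic near $D_2$, so it holds for all $z\in D_2$.

\medskip
\emph{Step 2: the factor $\chi$.} Let $R_i(u)$ be the $i$th component of
$\sum_\zeta\lambda_\zeta/(u-\zeta)$. It is the difference of two sums of the form
\eqref{outer}, so $|R_i|\le C\beta$ for $|u|=30$. The function
$\log h_i=\log\Delta_i-\log\Delta_{i-1}$ is holomorphic for $|u|>20$ and vanishes
at infinity. Moreover
$\sum_i|\log h_i|\le2|\e|\sum_i|\mathbf a_i\mathbf b_i|\le1$. By the residue
theorem,
$$|\log\chi|=\Bigl|\frac1{2\pi}\oint_{|u|=30}\sum_iR_i\log h_i\,du\Bigr|\le C\beta .$$

\emph{Step 3: the factor $\Psi(X^\Pi)$.} Entrywise,
$$[X^\Pi]\le[X]+\mathbf x\mathbf y^T,\qquad
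\mathbf x=\tfrac13[\mathbf a],\quad\mathbf y^T=[\mathbf b]^T(1+[X]).$$
Here $\|\mathbf x\|\le1/2$ and $\|\mathbf y\|\le3$. Therefore
$$Q(X^\Pi)-Q(X)\le2\,\mathbf x^T[X]\,\mathbf y+\|\mathbf x\|^2\|\mathbf y\|^2<4 .$$
By the choice of $X$, we get $\|\Psi(X^\Pi)\|\le e^{4\Lambda}\|\Psi(X)\|$.

\medskip
Finally, $\|g(p)\|\le1+3/|w-p|$ and $|z-w|^{r-1}/(r-1)!\le e^3$. Take norms in
\eqref{eigen} and divide by $\|\Psi(X)\|\ne0$. Since $\Lambda\le C\beta\log2r$,
this proves the Kernel Lemma, and with it Theorem C.\qed

\section{Number of zeros of Abelian integrals in complex disks}

\subsection{The space of periods; notations}

In 3.1 and 3.2, $H$ is generic and $\Sigma$ is the set of its $\mu$ critical
values. We use the following classical facts, see \cite{AGV,Gav} and
\cite[\S26]{IY}.

\begin{itemize}
\item[(i)] Over $\C\setminus\Sigma$ the level curves form a locally trivial
fibration, and their first homology has rank $\mu$. Their smooth
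compactifications form a holomorphic family. The monodromy fixes the loops
around the points at infinity, and the integrals over these loops are
polynomials of degree at most $k$.
\item[(ii)] In a disk around $a\in\Sigma$ free of other critical values, the
integral over any cycle is $A(t)+cJ_a(t)\log(t-a)$. Here $A$ is holomorphic,
$c\in\C$, and $J_a$ is the integral over the vanishing cycle. It is holomorphic
and vanishes at $a$.
\item[(iii)] Outside a disk centered at $0$ that contains $\Sigma$, every
integral is $t^k$ times a holomorphic function of $t^{-1/(2n+2)}$, regular at the
origin.
\end{itemize}

Let $\mathbb D$ be the universal cover of $\C\setminus\Sigma$, with the
Poincar\'e distance $\varrho$ of curvature $-1$. The area form $dA$ has total
mass $2\pi(\mu-1)$ on $\C\setminus\Sigma$. Let $V$ be the complex span of the
integrals of $\omega$ over all cycles, regarded as functions on $\mathbb D$, and
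let $r=\dim V\le\mu$. Let $p_1,\dots,p_{r_0}$ be a basis of the subspace $V_0$
spanned by the polynomials from (i). Then $\bar V=V/V_0$ is a quotient of the
homology of the compact curve.

For $w\in\mathbb D$, the \emph{Hodge norm} $\|\gamma\|_w$ of a real homology
class of the compact curve is the maximum of $|\int_\gamma\theta|$ over
holomorphic forms with $\frac i2\int\theta\wedge\bar\theta=1$. It is Euclidean,
so it induces Hermitian norms on the complex homology and on $\bar V$. They
satisfy
\begin{equation}\label{lip}
\|\cdot\|_z\le e^{\varrho(z,w)/2}\|\cdot\|_w .
\end{equation}
Indeed, make $\gamma$ the first vector of a real symplectic basis, and let $\tau$
be the period matrix in this basis. Then $\|\gamma\|^2=((\im\tau)^{-1})_{11}$. The
matrix $\im\tau$ is harmonic and positive definite on $\mathbb D$, so Harnack's
inequality gives $\im\tau(w)\le e^{\varrho(z,w)}\im\tau(z)$.

\subsection{Bernstein index of the Wronskians}

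For $1\le j\le r-r_0$ and $z\in\mathbb D$, define an alternating form on $\bar V$
by
$$\cW_j(z)(f_1,\dots,f_j)=W(p_1,\dots,p_{r_0},f_1,\dots,f_j)(z),$$
with derivatives taken in $t$. It does not vanish identically in $z$. The norm
of a form is its maximal modulus on tuples of unit vectors.

\begin{lemma}\label{global}
Suppose that $D_{400}\cap\Sigma=\emptyset$, and identify $D_{400}$ with one of
its lifts to $\mathbb D$. Then
$$\max_{z\in D_{200}}\|\cW_j(z)\|_0\le e^{C\mu(\mu+k)}\max_{z\in D_1}\|\cW_j(z)\|_0 .$$
\end{lemma}

\begin{proof}
Put $\psi(z,w)=\log\cosh(\varrho(z,w)/2)$. This function is $\frac12$-Lipschitz in
$z$. It satisfies $\psi\ge\varrho/2-\log2$, and $\Delta_z\psi=\frac12dA$ for
every $w$. Define
$$u(z)=\sup_{w\in\mathbb D}\bigl(\log\|\cW_j(z)\|_w-j\psi(z,w)\bigr).$$
By \eqref{lip},
\begin{equation}\label{comp}
\log\|\cW_j(z)\|_z\le u(z)\le\log\|\cW_j(z)\|_z+j\log2,
\end{equation}
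and $e^u$ is continuous. Each function under the supremum has Laplacian at least
$-\frac j2dA$, hence so does $u$. Deck transformations fix $V_0$ pointwise and
preserve the family of Hodge norms. So $u$ is a function of
$t\in\C\setminus\Sigma$.

In a sector at a puncture, \eqref{lip} shows that the Hodge norm differs from a
constant norm by at most a power of the logarithm. Near $a\in\Sigma$, by (ii),
the singular parts of the columns of a Wronskian are proportional. So only one
of them enters each nonzero term of its multilinear expansion, and the Wronskian
is $O(|t-a|^{1-r})$. Near infinity it is $O(|t|^{rk})$, by (iii). Thus
$$u\le-r\log|t-a|\quad\text{near }a,\qquad
u\le(rk+1)\log|t|\quad\text{near }\infty .$$

The measure $\kappa=\frac j{4\pi}dA+r\sum_{a\in\Sigma}\delta_a$ has mass at most
$2\mu^2$. Put
$$U(t)=\int\log\frac{|t-s|}{1+|s|}\,d\kappa(s).$$
Then $u+U$ is subharmonic off $\Sigma$ and bounded above near $\Sigma$, so it
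extends subharmonically to $\C$. At infinity it is at most $M\log|t|+O(1)$, where
$M=2\mu^2+rk+1$. Its maximum on a circle centered at $0$ is a convex function of
the logarithm of the radius. Hence
$$\max_{D_{200}}(u+U)\le\max_{D_1}(u+U)+M\log200 .$$

On $D_{300}$ the density of $dA$ is at most $C$, by the Schwarz lemma. For
$|s|\ge300$ and $t\in D_{200}$ the integrand of $U$ is bounded by $C$. So
$|U|\le C\mu^2$ on $D_{200}$. Also $\varrho(0,z)\le C$ there. By \eqref{lip} and
\eqref{comp}, $u$ differs from $\log\|\cW_j\|_0$ by at most $Cj$ on $D_{200}$, and
the lemma follows.
\end{proof}

\begin{lemma}\label{flag}
Let $\Phi_j$, $1\le j\le r'$, be nonzero $j$-linear forms on a Hermitian space of
dimension $r'\le r$. There are unit vectors $f_1,\dots,f_{r'}$ such that
$|\Phi_j(f_1,\dots,f_j)|\ge r^{-j}\|\Phi_j\|$ for all $j$.
\end{lemma}

\begin{proof}
Fixing the last $j-1$ arguments of $\Phi_j$ at suitable unit vectors gives a
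linear form of norm $\|\Phi_j\|$. At a random unit vector, its modulus is less
than $\|\Phi_j\|/r$ with probability at most $(r-1)/r^2$. So some unit vector
$f_1$ satisfies $\|\Phi_j(f_1,\cdot)\|\ge\|\Phi_j\|/r$ for all $j$. Repeat this
with the forms $\Phi_j(f_1,\cdot)$, $j\ge2$.
\end{proof}

\subsection{Proof of the Main Lemma}

Let $H$ be generic. By an affine change of $t$, which preserves (i)--(iii), we
may take $D(t,\rho)=D_1$. Apply Lemma \ref{flag} to the forms $\cW_j(z_j)$, where
$z_j$ maximizes $\|\cW_j\|_0$ on $D_1$. Lifting the resulting vectors, we get a
basis $p_1,\dots,p_{r_0},f_1,\dots,f_{r-r_0}$ of $V$. Its first $r_0$ successive
Wronskians are polynomials of degree at most $\mu k$. The others are controlled
by Lemma \ref{global}. So all of them have $\cB_{200}\le C\mu(\mu+k)$. Since
$\mu(\mu+k)\log2\mu\le CB$, Theorem C gives \eqref{main} for all $I\in V$.

Now let $H$ be arbitrary. Take generic $H_s\to H$ of the same type, whose
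critical values converge in the Riemann sphere. Let $\Sigma$ be the set of their
finite limits. A cycle that avoids the critical points of $H$ persists on nearby
level curves of $H_s$. So the corresponding integrals $I_s$ converge to $I$ on
some small disk off $\Sigma$. Applying \eqref{main} to $I_s$ along chains of
disks, we see that for large $s$ their continuations are uniformly bounded near
any given path in $\C\setminus\Sigma$. By Vitali's theorem they converge to a
continuation of $I$, and \eqref{main} passes to the limit.\qed

\subsection{Proof of Theorem B}

We may assume that the disk is $|t|<4$ and that the diameter is real. Let $S$ be
the set of the $q$ remaining points. For nonreal $t\in D_{7/2}$ put
$$\delta(t)=\min\bigl(|\im t|,\ \dist(t,S),\ 1/4\bigr),\qquad
M(t)=\max_{D(t,\delta(t)/500)}|I| .$$
If $|t-t'|\le\delta(t)/1000$, then $M(t')\le e^{CB}M(t)$ by the Main Lemma. Let
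$G$ be the open upper half of $D_{7/2}$. Moving along a segment, we obtain for
$t,t'\in G$
\begin{equation}\label{prop}
\log|I(t')|\le\log M(t)+CB\,(1+\ell(t,t')),\qquad
\ell(t,t')=\int_{[t,t']}\frac{|dz|}{\delta(z)}.
\end{equation}

The mean of $\ell$ over $G\times G$ is at most $C\sqrt{q+1}$. To see this, use
$1/\delta(z)\le1/\im z+1/\dist(z,S)+4$. The first term contributes at most
$7(\im t\,\im t')^{-1/2}$ to $\ell$, and this is integrable. For the second, note
that for each $\theta\in[0,1]$ the point $(1-\theta)t+\theta t'$ is distributed in
$G$ with density at most $C$. The set $\{\dist(z,S)<s\}$ has area at most
$\pi qs^2$, so the integral of $1/\dist(z,S)$ over $G$ is at most $C\sqrt q$.

Hence for some $t\in G\cap D_1$ the mean of $\ell(t,\cdot)$ is at most
$C\sqrt{q+1}$. Put $M_0=\max_{D_2}|I|\ge M(t)$. By \eqref{prop}, the integral of
$\log^+(|I|/M_0)$ over $G$ is at most $CB\sqrt{q+1}$. The same holds for the lower
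half-disk. Since $I$ is holomorphic in the whole disk, $\log^+(|I|/M_0)$ is
subharmonic there, and so it is at most $CB\sqrt{q+1}$ on $D_3$. Jensen's
inequality now bounds the number of zeros in $D_2$.\qed

\section{Estimates near the endpoints; lower bounds}

\subsection{Increment of the argument}

\begin{lemma}\label{arg}
Let $\Gamma$ be an arc of length at most $2\pi R$ of a circle of radius $R$, lying
at distance at least $R/2$ from $\Sigma$. If an Abelian integral $I$ has no zeros
on $\Gamma$, then the increment of $\arg I$ along $\Gamma$ is at most $CB$ in
modulus.
\end{lemma}

\begin{proof}
Cut $\Gamma$ into $C$ arcs, each contained in a disk $D(t,\rho)$ with
$t\in\Gamma$ and $\rho=10^{-4}R$. Four applications of the Main Lemma give
$|I|\le e^{CB}|I(z_0)|$ in $D(t,16\rho)$, for some $z_0\in D(t,\rho)$. Use
\eqref{landau} for the disk $D(z_0,15\rho)$, and integrate along the arc. There
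are at most $CB$ zeros, and each contributes at most $2\pi$ to the increment. The
remainder contributes at most $CB$.
\end{proof}

\subsection{Proof of Theorem A2}

\emph{A finite endpoint.} We may assume that the component is $(0,\nu)$. By
(ii), $I=A+J\log t$ for $|t|<4\nu$, where $A$ and $J$ are holomorphic and $J$ is
a constant multiple of an Abelian integral. This representation is unique and
$I$ is real, so $A$ and $J$ are real on the real axis.

Choose $R\in(\nu,2\nu)$ so that $I$ has no zeros on the arc $|t|=R$,
$|\arg t|\le\pi$, and neither has $J$, unless $J\equiv0$. If $J\equiv0$, Lemma
\ref{arg} and the argument principle finish the proof. Otherwise they show that
$J$ has $N\le CB$ zeros in $D_R$.

Consider $F=I/J=A/J+\log t$ in the disk $D_R$ slit along $[-R,0]$. Remove small
disks around $0$ and around the zeros of $J$ on the slit. We estimate the
increment of $\arg F$ along the boundary.
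\begin{itemize}
\item On the large circle it is at most $CB$, by Lemma \ref{arg}.
\item On the banks of the slit $\im F=\pm\pi$. So each of the at most $2N+2$
straight pieces contributes less than $\pi$.
\item At the center $t_0$ of a removed disk, either $t_0=0$ and $F\sim\log t$, or
$F\sim c(t-t_0)^{-l}$ on each side of the slit, with $c\ne0$ and
$0\le l\le\operatorname{ord}_{t_0}J$. So the small arcs contribute at most
$2\pi N+o(1)$ in total.
\end{itemize}
The function $F$ has at most $N$ poles, hence at most $CB$ zeros. So $I=FJ$ has at
most $CB$ zeros on $(0,\nu)$.

\medskip
\emph{An infinite endpoint.} By (iii), $I=t^k\Phi(t^{-1/(2n+2)})$ for $|t|>2$,
with $\Phi$ holomorphic. Apply the argument principle to $\Phi$, along the circle
that corresponds to $2n+2$ turns of $|t|=R$, for a suitable $R\in(4,5)$. By Lemma
\ref{arg}, there are at most $(2n+2)(k+CB)\le CnB$ zeros.\qed

\subsection{Proof of Proposition \ref{sharp}}

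The vanishing cycles span the homology of the level curve, and their
intersection graph is connected \cite{AGV}. A real oval either is a vanishing
cycle or has nonzero intersection with one; see \cite[\S2.9]{GI}. By the
Picard--Lefschetz formula, its monodromy orbit spans the homology over $\C$. So
a form whose integral vanishes on the family of ovals has zero integrals over
all cycles.

In the general case there are monomial forms $\omega_1,\dots,\omega_\mu$ of degree
at most $2n-1$ with nonzero determinant of periods \cite[\S2.5]{GI}. Hence the
forms $H^l\omega_i$ with $l(n+1)\le m-2n+1$ have linearly independent integrals.
For $m\ge4n$ there are at least $nm/3$ of them.

In the Newtonian case take the forms $x^iy^{2l+1}dx$ with $0\le i<n$ and
$i+2l+1\le m$. For $m\ge n$ there are at least $nm/4$ of them. Integrate such a
form over a cycle around two adjacent roots of $P(x)=t$, and let $t\to\infty$.
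The result is asymptotic to $t^{l+1/2+(i+1)/(n+1)}$ times a nonzero multiple of a
beta integral. These exponents are distinct, so the integrals are linearly
independent.\qed

\end{document}
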